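\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}

\title[Converse theorems with twists of bounded rank]{On Converse Theorems with Twists of Bounded Rank and Artin's Primitive Root Conjecture}
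\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether twists of a fixed rank, independent of $n$, determine all cuspidal representations of $\GL(n,\F_q)$ through their gamma factors. We show that they do not, in every characteristic $p$ with at most two exceptions, and with no exception under GRH. On the other hand, bounded rank does suffice unless $q^n-1$ has a large prime factor modulo which $p$ generates a subgroup of index at most two. Thus bounded rank suffices for most $n$, and its failure in characteristic $p$ implies a weak form of Artin's conjecture for $p$. We prove both results for supercuspidal representations of $\GL(n)$ over a local field with an arbitrary endo-class.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$. The Rankin--Selberg gamma factors $\gamma(s,\pi\times\pi_1,\psi_F)$ of \cite{JPSS} form a complete set of invariants for a supercuspidal representation $\pi$ of $\GL(n,F)$. The following precise form of this fact was conjectured by Jacquet and proved by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}.

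\begin{theorem*}[Local converse theorem]
Two irreducible supercuspidal representations of $\GL(n,F)$ with the same central character are isomorphic if they have the same gamma factors against all irreducible supercuspidal representations of $\GL(m,F)$, $1\le m\le\lfloor n/2\rfloor$.
\end{theorem*}

Borrowing the notation of \cite{LS}, we write $M_\pi$ for the least $r$ such that the central character and the twists of rank $m\le r$ single out $\pi$ among the supercuspidal representations of $\GL(n,F)$. The bound $M_\pi\le\lfloor n/2\rfloor$ cannot be improved in general \cite{ALST}, \cite{Adrian}, although it can for special families \cite{AHL}.

The situation over a finite field, or equivalently in depth zero, is less well understood. Let $m(n,q)$ be the least $r$ such that every irreducible cuspidal representation of $\GL(n,\F_q)$ is determined, among cuspidal representations, by its central character and its gamma factors against cuspidal representations of rank at most $r$. Nien proved that $m(n,q)\le\lfloor n/2\rfloor$ (\cite{Nien}; see also \cite{Ye}). Nien and Zhang \cite[Question 1.1]{NZ} ask for which $m$ an $n\times m$ converse theorem holds. They show that $m=1$ suffices for $n\le5$ and $q$ prime, and that it fails for $q=3$ and even $n\ge6$. In an appendix to their paper, Yun shows that $m=1$ suffices when $n<\frac{q-1}{2\sqrt q}+1$. These results leave open whether some fixed $m$ works for all $n$.

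In this paper, we answer this question, and we do so in arbitrary depth. Let $\alpha$ be an irreducible representation of the wild inertia group of $F$. Its stabilizer in the Weil group $W_F$ is $W_E$ for a finite tamely ramified extension $E/F$. We put
\[
d=[E:F]\dim\alpha,\qquad q=p^f=|k_E|.
\]
We say that a supercuspidal representation $\pi$ of $\GL(n,F)$ has \emph{wild type} $\alpha$ if its Langlands parameter contains $\alpha$. Then $n=dN$ for an integer $N$. Fixing $\alpha$ amounts to fixing the endo-class of $\pi$, and $d$ is the degree of that endo-class \cite{BHeff}. Depth zero is the case where $\alpha$ is trivial, $d=1$ and $E=F$. Our first result is that no bounded rank suffices.

\begin{theorem}\label{ThmUnbounded}
The following holds for every prime $p$ with at most two exceptions, and for every $p$ under the Generalized Riemann Hypothesis (GRH). For every $F$ of residual characteristic $p$ and every $\alpha$, the integer $M_\pi$ is unbounded as $\pi$ ranges over the supercuspidal representations of wild type $\alpha$ of the groups $\GL(dN,F)$, $N\ge1$.
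\end{theorem}

The two possible exceptions arise as in the work of Gupta--Murty \cite{GM} and Heath-Brown \cite{HB} on Artin's primitive root conjecture. We are not able to remove them unconditionally. Our second result shows that the link with Artin's conjecture is intrinsic. Call a prime $\ell\ne p$ \emph{exceptional} if $p$ generates a subgroup of index at most two in $(\Z/\ell)^\times$.

\begin{theorem}\label{ThmBounded}
For every integer $Y\ge3$ there is an integer $r(Y)$, depending only on $Y$, with the following property. Let $\pi$ be a supercuspidal representation of $\GL(dN,F)$ of wild type $\alpha$. If $q^N-1$ has no exceptional prime factor greater than $Y$, then
\[
M_\pi\le r(Y)\,d.
\]
If $p$ is sufficiently large in terms of $Y$, then $r(Y)$ may be replaced by $3$.
\end{theorem}

\begin{corollary}\label{CorArtin}
If $M_\pi$ is unbounded for one wild type over one field of residual characteristic $p$, then $p$ generates a subgroup of index at most two in $(\Z/\ell)^\times$ for infinitely many primes $\ell$.
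\end{corollary}

For finite fields we obtain the following.

\begin{corollary}\label{CorFinite}
Let $q$ be a power of $p$.
\begin{enumerate}
\item For all $p$ with at most two exceptions, and for all $p$ under GRH, we have $\sup_n m(n,q)=\infty$.
\item If $q^n-1$ has no exceptional prime factor greater than $Y$, then $m(n,q)\le r(Y)$.
\item The upper density of $\{n: m(n,q)>r\}$ tends to $0$ as $r\to\infty$.
\end{enumerate}
\end{corollary}

Both theorems are deduced from statements about Gauss sums. Stickelberger's theorem was brought to bear on the converse problem in \cite{NZ}; see also \cite{ADKT}. We analyze it with Dirichlet characters, as Koblitz and Rohrlich did for Fermat Jacobians \cite{KR}. Certain Euler factors then appear, whose vanishing is familiar from the study of pure Gauss sums \cite{Aoki}. For Theorem \ref{ThmBounded} we show that one auxiliary prime keeps enough of these factors away from zero. For Theorem \ref{ThmUnbounded} we make them vanish, using three exceptional primes whose mutual Legendre symbols form a cycle.

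The paper is arranged as follows. Section \ref{SecPrelim} collects what we need on Gauss sums and reduces the converse problem for a given wild type to a problem about them. In Section \ref{SecBounded} we distinguish Frobenius orbits by twists of bounded degree. In Section \ref{SecUnbounded} we construct orbits that cannot be so distinguished, and complete the proofs of the results above.

\section{Preliminaries and background}\label{SecPrelim}

In this section, we translate equalities of gamma factors into equalities of Gauss sums.

\subsection{Notation}
The letters $\ell$ and $t$ denote primes different from $p$. We write $v_\ell$ for the $\ell$-adic valuation, $\varphi$ for Euler's function, and $\ord_M(x)$ for the multiplicative order of $x$ modulo $M$. Put
\[
\X=\Z_{(p)}/\Z=\bigoplus_{\ell\neq p}\Q_\ell/\Z_\ell,\qquad G=\prod_{\ell\ne p}\Z_\ell^\times .
\]
The group $G$ acts on $\X$. An \emph{orbit} is an orbit of multiplication by $q$ on $\X$. The orbit of an element of order $M$ has size $\ord_M(q)$. For orbits $A$ and $B$, let $A*B$ be the $q$-stable multiset $\{x+y:x\in A,\,y\in B\}$. It does not contain $0$ if $|B|<|A|$. We also put $\Sigma(A)=\sum_{x\in A}x$, an element of $\X$ killed by $q-1$.

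We identify a continuous character $\chi=\prod_\ell\chi_\ell$ of $G$ with the corresponding \emph{primitive} Dirichlet character. Thus $\chi(\ell)=0$ exactly when $\chi$ is ramified at $\ell$, that is, when $\chi_\ell\ne1$. A character \emph{modulo $M$} is one whose conductor divides $M$.

\subsection{Gauss sums}
Fix an isomorphism of $\X$ with the direct limit, along the norm maps, of the character groups of the $\F_{q^k}^\times$. Fix also a non-trivial character $\psi_p$ of $\F_p$. An element of an orbit $A$ of size $k$ is then a regular character $\xi$ of $\F_{q^k}^\times$, and we put
\[
g(A)=-\sum_{z\in\F_{q^k}^\times}\xi(z)^{-1}\psi_p\big(\Tr_{\F_{q^k}/\F_p}z\big).
\]
We extend $g$ multiplicatively to $q$-stable multisets. For $c\in G$, let $[c]$ be the automorphism of $\Q(\mu_\infty)$ that raises roots of unity of order prime to $p$ to the power $c$ and fixes those of $p$-power order. Then
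\[
g(cA)=[c]g(A),\qquad g(pA)=g(A).
\]
If $0\notin A$, then $g(A)$ is an algebraic integer, is a unit away from $p$, and has absolute value $q^{|A|/2}$ in every complex embedding.

Let $\beta(x)=\{x\}-\frac12$ for $0\ne x\in\X$, and $\beta(0)=0$. Stickelberger's theorem \cite[Section 6.2]{Was} gives a valuation $\mathbf v$ above $p$, with $\mathbf v(p)=1$, such that
\begin{equation}\label{Stick}
\mathbf v\big([c]g(A)\big)=\frac{f|A|}2+\sum_{x\in A}\sum_{i=0}^{f-1}\beta(cp^ix)
\end{equation}
for all $c\in G$ and all $q$-stable multisets $A$ not containing $0$. Every valuation above $p$ has the form $\mathbf v\circ[c]$.

Let $\chi$ be an odd character, and let $x=u/M\in\X$ be in lowest terms. Define $e_\chi(x)=0$ if $\chi$ is not a character modulo $M$, and otherwise
\begin{equation}\label{Euler}
e_\chi(x)=\frac{\chi(u)}{\varphi(M)}\prod_{\ell\mid M}\big(1-\overline\chi(\ell)\big).
\end{equation}
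The usual formula for the Bernoulli number of an imprimitive character gives
\begin{equation}\label{Fourier}
\int_G\beta(cx)\overline\chi(c)\,dc=B_{1,\overline\chi}\;e_\chi(x),
\end{equation}
where $dc$ is the Haar probability measure. Here $B_{1,\overline\chi}\ne0$ because $\chi$ is odd \cite[Chapter 4]{Was}. Note that $e_\chi(cx)=\chi(c)e_\chi(x)$.

\begin{definition}
Let $1\le r<N$. Two orbits $A,A'$ of size $N$ are \emph{$r$-equivalent} if $\Sigma(A)=\Sigma(A')$ and $g(A*B)=g(A'*B)$ for every orbit $B$ with $|B|\le r$.
\end{definition}

\begin{lemma}\label{LemSum}
Let $A,A'$ be $r$-equivalent, and let the orbit of $b\in\X$ have size at most $r$. For every odd character $\chi$ with $\chi(p)=1$,
\[
\sum_{x\in A}e_\chi(x+b)=\sum_{x\in A'}e_\chi(x+b).
\]
\end{lemma}

\begin{proof}
Let $B$ be the orbit of $b$. Apply \eqref{Stick} to $A*B$ and integrate against $\overline\chi(c)$. By \eqref{Fourier} the result is $fB_{1,\overline\chi}\sum_{y\in B}\sum_{x\in A}e_\chi(x+y)$. The inner sum does not depend on $y$, since $\chi(q)=1$. The same holds for $A'$.
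\end{proof}

\subsection{Langlands parameters}
The local Langlands correspondence \cite{LRS}, \cite{HT}, \cite{Hen} identifies supercuspidal representations of $\GL(n,F)$ with irreducible $n$-dimensional representations of $W_F$. It matches central characters with determinants, and gamma factors of pairs with gamma factors of tensor products. The tensor product of two irreducible representations of different dimensions has no inertia invariants, so its gamma factor equals its epsilon factor.

Let $P_F$ be the wild inertia group. We use the following facts from \cite[Chapter 1]{BHeff}. The representation $\alpha$ extends to a representation $\rho$ of $W_E$, which we fix. The map
\[
\tau\longmapsto\sigma_\tau=\Ind_{W_E}^{W_F}(\rho\otimes\tau)
\]
is a bijection from the classes of irreducible tame representations of $W_E$ to the classes of irreducible representations of $W_F$ containing $\alpha$. The $\alpha$-isotypic part of $\sigma_\tau$ is $\rho\otimes\tau$, and $\dim\sigma_\tau=d\dim\tau$.

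By class field theory, we regard $\X$ as the character group of the tame inertia group of $E$. Let $A(\tau)$ be the multiset of inertia characters of a semisimple tame representation $\tau$ of $W_E$. If $\tau$ is irreducible of dimension $N$, then $A(\tau)$ is an orbit of size $N$, and every orbit occurs. The orbit determines $\tau$ up to an unramified twist, and an unramified character $\eta$ fixes $\tau$ exactly when $\eta^N=1$. Hence $\tau$ is determined by $A(\tau)$ and $\det\tau$. The restriction of $\det\tau$ to inertia is $\Sigma(A(\tau))$.

Let $\psi_E$ be an additive character of $E$ that is trivial on the maximal ideal and induces $\psi_p\circ\Tr$ on $k_E$. The formula for tame characters \cite[Section 23]{BHbook} and inductivity from unramified extensions give
\begin{equation}\label{Tame}
\epsilon(s,\tau,\psi_E)=(-q^{-1/2})^{\dim\tau}g(A(\tau))\qquad\text{if }0\notin A(\tau).
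\end{equation}
For wild representations we need a special case of a theorem of Deligne and Henniart.

\begin{theorem}[{\cite[Th\'eor\`eme 4.6]{DH}}]\label{ThmDH}
Let $U$ be a representation of $W_E$ with no non-zero vector fixed by wild inertia, and let $\psi$ be a non-trivial additive character of $E$. There is $c\in E^\times$ such that $\epsilon(s,V\otimes U,\psi)=\det V(c)$ for every tame virtual representation $V$ of dimension zero.
\end{theorem}

\subsection{Reduction to Gauss sums}
The first step of the next proof recognizes the wild type from a conductor of pairs. This is the method of \cite{Hei} and \cite{BHK}; for its use in the converse problem, compare \cite[Section 4]{LS}.

\begin{proposition}\label{PropReduction}
Let $\sigma=\sigma_\tau$ with $\dim\tau=N$, let $\sigma'$ be irreducible of dimension $dN$, and let $1\le r<N$. The following are equivalent.
\begin{enumerate}
\item We have $\det\sigma=\det\sigma'$, and $\gamma(s,\sigma\otimes\kappa,\psi_F)=\gamma(s,\sigma'\otimes\kappa,\psi_F)$ for all irreducible $\kappa$ with $\dim\kappa\le dr$.
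\item We have $\sigma'=\sigma_{\tau'}$, where $\det\tau'=\det\tau$ and the orbits $A(\tau)$, $A(\tau')$ are $r$-equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and let $\sigma_1=\Ind\rho$. The gamma factor for $\kappa=\sigma_1^\vee$ determines the Swan conductor
\[
\sw(\sigma'\otimes\sigma_1^\vee)=\int_0^\infty\big(d^2N-\dim\Hom_{W_F^u}(\sigma_1,\sigma')\big)\,du,
\]
where the $W_F^u$ are the ramification subgroups in the upper numbering. Fix $u>0$. By Clifford theory, each of $\sigma,\sigma',\sigma_1$ restricts on $W_F^u$ to a multiple of the sum over one $W_F$-conjugacy class of irreducible representations. This class is the same for $\sigma$ and $\sigma_1$. So the $\Hom$-space above is either zero or has the same positive dimension as for $\sigma$. As the two Swan conductors agree, it is non-zero for almost all $u>0$. Taking $u$ small shows that $\sigma'$ contains $\alpha$.

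We may therefore assume in both directions that $\sigma'=\sigma_{\tau'}$. Put $\delta=\det\tau/\det\tau'$. Then $\det\sigma/\det\sigma'$ is the restriction of $\delta^{\dim\alpha}$ to $F^\times$.

Let $\kappa$ be irreducible of dimension less than $dN$. Write $\rho\otimes\kappa|_{W_E}=\kappa_0\oplus\kappa_+$, where $\kappa_0$ is the space of $P_F$-invariants. If $\kappa^\vee=\sigma_{\tau_1}$, then $\kappa_0=\tau_1^\vee$. If $\kappa^\vee$ does not contain $\alpha$, then $\kappa_0=0$. Inductivity in dimension zero, \eqref{Tame} and Theorem \ref{ThmDH} give
\begin{equation}\label{Ratio}
\frac{\epsilon(s,\sigma_\tau\otimes\kappa,\psi_F)}{\epsilon(s,\sigma_{\tau'}\otimes\kappa,\psi_F)}
=\delta(c_\kappa)\,\frac{g\big(A(\tau)*A(\kappa_0)\big)}{g\big(A(\tau')*A(\kappa_0)\big)}.
\end{equation}
The element $c_\kappa\in E^\times$ accounts for $\kappa_+$ and for the change from $\psi_F\circ\Tr_{E/F}$ to $\psi_E$. It does not depend on $\tau$, $\tau'$ or $N$. Since $\dim\kappa_0\le\dim\kappa/d$, this shows that (2) implies (1).

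Assume (1) again. For $\dim\kappa<d$ we have $\kappa_0=0$, so $\delta(c_\kappa)=1$. Now apply \eqref{Ratio} with $N=1$ to the pair of characters $(\delta,1)$. It shows that $\sigma_\delta$ and $\sigma_1$ have the same gamma factors against all irreducible $\kappa$ of dimension less than $d$. They also have the same determinant. By the local converse theorem for $\GL(d,F)$, which is trivial for $d=1$, they are isomorphic. Hence $\delta=1$, and in particular $\Sigma(A(\tau))=\Sigma(A(\tau'))$. Every orbit of size at most $r$ equals $A(\kappa_0)$ for some $\kappa$ of dimension at most $dr$, so (2) follows from \eqref{Ratio}.
\end{proof}

\section{Distinguishing orbits by twists of bounded degree}\label{SecBounded}

In this section, we show that $r$-equivalent orbits coincide when no large exceptional prime intervenes. We first recover the orbit under multiplication by $p$, and then the orbit under multiplication by $q$. Throughout, $Y\ge3$ is an integer and $\Sc$ is the non-empty set of primes $\ell\le Y$, $\ell\ne p$.

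\subsection{The auxiliary prime}

\begin{definition}
A prime $t>Y$, $t\neq p$, is \emph{auxiliary} if $\ord_t(p)$ is odd and no product
\begin{equation}\label{Products}
\prod_{\ell\in\Sc}\ell^{k_\ell},\qquad 0<\max_\ell|k_\ell|\le 8Y,
\end{equation}
lies in the subgroup $\langle p,-1\rangle$ of $(\Z/t)^\times$.
\end{definition}

\begin{lemma}\label{LemAux}
There is an integer $r(Y)$ such that every $p$ has an auxiliary prime $t$ with $\ord_t(p)\le r(Y)$. If $p$ is large in terms of $Y$, there is one with $\ord_t(p)=3$.
\end{lemma}

\begin{proof}
Let $t$ be the largest prime factor of $p^2+p+1$. By a theorem of P\'olya \cite{Polya}, $t\to\infty$ as $p\to\infty$. If $t>3$, then $\ord_t(p)=3$. If one of the finitely many numbers $x$ in \eqref{Products} lies in $\langle p,-1\rangle$, then $t$ divides the numerator of $x^6-1\ne0$. So $t$ is auxiliary for large $p$.

It remains to find one auxiliary prime for each of the finitely many other $p$. Choose a prime $s>\max\big(p,(16Y+1)^{|\Sc|}\big)$. Let $K$ be obtained from $\Q(\mu_s)$ by adjoining the $s$-th roots of $p$ and of the primes in $\Sc$. These primes are independent modulo $s$-th powers in $\Q(\mu_s)$. The only quadratic subfield of $K$ is ramified at $s$, so $K$ is linearly disjoint from $\Q(\sqrt{-1},\sqrt p)$. By Chebotarev's theorem there is a prime $t\equiv1\pmod s$, $t\equiv3\pmod 4$, such that:
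\begin{itemize}
\item $p$ is both a square and an $s$-th power modulo $t$;
\item some character modulo $t$ of order $s$ sends the $j$-th prime of $\Sc$ to $\exp\big(2\pi i(16Y+1)^{j-1}/s\big)$ for each $j$.
\end{itemize}
Then $\ord_t(p)$ is odd. The character just mentioned is trivial on $\langle p,-1\rangle$ and non-trivial on each product \eqref{Products}.
\end{proof}

Fix an auxiliary prime $t$. Let $\Lambda$ be the cyclic group of characters modulo $t$ that are trivial on $\langle p,-1\rangle$. Then $|\Lambda|\ge(8Y+1)^{|\Sc|}$. Since $\ord_t(p)$ is odd, there is also an odd character modulo $t$ that is trivial on $p$.

We call a character $\chi$ modulo $M$ \emph{good for $M$} if it is odd, it is ramified at every prime $\ell>Y$ dividing $M$, and $\chi(\ell)\ne\pm1$ for all $\ell\in\Sc$. In that case \eqref{Euler} shows that $e_\chi(x)\ne0$ for every $x$ of order $M$.

\begin{lemma}\label{LemGood}
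Let $M$ be prime to $p$, divisible by $t$, and without exceptional prime factors greater than $Y$. Let $\chi_1,\chi_2$ be characters modulo $M$ of the same parity. There is a character $\theta=\prod\theta_\ell$ such that $\chi_1\theta$ and $\chi_2\theta$ are both good for $M$, where $\ell$ runs over the prime factors of $M$ greater than $Y$ and each $\theta_\ell$ is a character modulo $\ell$ with $\theta_\ell(p)=1$.
\end{lemma}

\begin{proof}
For each such $\ell\ne t$ there are at least three candidates for $\theta_\ell$. Choose one different from $\chi_{1,\ell}^{-1}$ and $\chi_{2,\ell}^{-1}$. The characters $\theta_t$ that make both $\chi_i\theta$ odd form a coset of $\Lambda$. At most two of them make some $\chi_i\theta$ unramified at $t$.

Fix $i$ and $\ell\in\Sc$. As $\theta_t$ varies, $(\chi_i\theta)(\ell)$ is either always zero or equidistributed over more than $8Y$ values. The proportion of unsuitable $\theta_t$ is therefore at most $2/|\Lambda|+4|\Sc|/(8Y)<1$.
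\end{proof}

For the rest of this section we assume:
\begin{quote}
$(\ast)$\quad $\ord_t(p)\le r<N$; the integer $q^N-1$ has no exceptional prime factor greater than $Y$; and $A,A'$ are $r$-equivalent orbits of size $N$.
\end{quote}
Choose $a\in A$ and $a'\in A'$. Their orders $M$ and $M'$ divide $q^N-1$.

\begin{lemma}\label{LemPoint}
Let $(q-1)b_1=0$, and let $\chi$ be odd with $\chi(p)=1$. Suppose that either
\begin{enumerate}
\item $b_0=0$, or
\item $b_0=1/t$, the orders of $a,a',b_1$ are prime to $t$, and $\chi_t(p)=1$.
\end{enumerate}
Then $e_\chi(a+b_0+b_1)=e_\chi(a'+b_0+b_1)$.
\end{lemma}

\begin{proof}
The orbit of $b=b_0+b_1$ has size at most $\ord_t(q)\le r$. We have $q^ia+b=c(a+b)$, where $c=q^i$ in case (1), and $c$ is $q^i$ away from $t$ and $1$ at $t$ in case (2). In both cases $\chi(c)=1$. So the two sums in Lemma \ref{LemSum} are $Ne_\chi(a+b)$ and $Ne_\chi(a'+b)$.
\end{proof}

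\subsection{The orbit under \texorpdfstring{$p$}{p}}

\begin{proposition}\label{PropP}
Under $(\ast)$, we have $a'=p^ia$ for some $i\geq 0$.
\end{proposition}

\begin{proof}
Put $b_0=0$ if $t\mid MM'$, and $b_0=1/t$ otherwise. Let $x=a+b_0$ and $x'=a'+b_0$ have orders $D$ and $D'$. By symmetry we may assume that $t\mid D$. Let $\Hc$ be the group of characters $\chi$ with $\chi(p)=1$ and, if $b_0\ne0$, with $\chi_t(p)=1$. Let $\Hc(D)$ be its subgroup of characters modulo $D$. By Lemma \ref{LemPoint},
\begin{equation}\label{Equal}
e_\chi(x)=e_\chi(x')\qquad\text{for all odd }\chi\in\Hc.
\end{equation}

Apply Lemma \ref{LemGood} to an even $\chi_1\in\Hc(D)$ and to $\chi_2=1$. It writes $\chi_1$ as a quotient of two members of $\Hc(D)$ that are good for $D$. Good characters are odd, so $\Hc(D)$ is generated by its good members. For a good $\chi$ the left side of \eqref{Equal} is non-zero, so $\chi$ is a character modulo $D'$. Hence $\Hc(D)\subset\Hc(D')$. As $\Lambda\subset\Hc(D)$, this gives $t\mid D'$, and then $\Hc(D)=\Hc(D')$ by symmetry. Each prime $\ell>Y$ dividing $DD'$ is the conductor of a character in $\Hc$. So $D$ and $D'$ have the same prime factors greater than $Y$.

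Next take $\theta$ from Lemma \ref{LemGood} with $\chi_1=\chi_2=1$. For all $\lambda\in\Lambda$ with at most one exception, the conductor of $\theta\lambda$ is the product of the primes $\ell>Y$ dividing $D$. For these $\lambda$, taking absolute values in \eqref{Equal} gives
\[
\frac1{\varphi(D)^2}\prod_{\ell\in\Sc,\ \ell\mid D}\big|1-\theta(\ell)\lambda(\ell)\big|^2
=\frac1{\varphi(D')^2}\prod_{\ell\in\Sc,\ \ell\mid D'}\big|1-\theta(\ell)\lambda(\ell)\big|^2 .
\]
Both sides are linear combinations of the functions $\lambda\mapsto\lambda(\prod_{\ell\in\Sc}\ell^{k_\ell})$ with $k_\ell\in\{0,\pm1\}$. Since $t$ is auxiliary, these are $3^{|\Sc|}$ distinct characters of $\Lambda$. The equality holds at $|\Lambda|-1\ge3^{|\Sc|}$ consecutive powers of a generator of $\Lambda$, so the coefficients agree by Vandermonde's determinant. The coefficient of $\lambda(\ell)$ on the left is non-zero exactly when $\ell\mid D$. Thus $D$ and $D'$ have the same prime factors. The constant terms now give $\varphi(D)=\varphi(D')$, and so $D=D'$.

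Write $x'=cx$ with $c\in G$, so that $a'=ca$. By \eqref{Equal}, $\chi(c)=1$ for all good $\chi\in\Hc(D)$, and hence for all $\chi\in\Hc(D)$. These include every character modulo $M$ that is trivial on $p$. Therefore $c$ is a power of $p$ modulo $M$.
\end{proof}

\subsection{The orbit under \texorpdfstring{$q$}{q}}
The remaining ambiguity is removed by the condition $\Sigma(A)=\Sigma(A')$ and by twists of order dividing $q-1$.

\begin{proposition}\label{PropQ}
Under $(\ast)$, we have $A=A'$.
\end{proposition}

\begin{proof}
By Proposition \ref{PropP}, $a'=wa$ with $w$ a power of $p$. For a prime $\ell\mid q-1$, put $e=v_\ell(q-1)$ and $f_\ell=\ord_{\ell^e}(p)$. We claim that
\begin{equation}\label{Claim}
w\in\langle p^{f_\ell}\rangle\quad\text{in }(\Z/M)^\times.
\end{equation}
The least common multiple of the $f_\ell$ is $\ord_{q-1}(p)=f$. So the claim for all $\ell$ gives $w\in\langle q\rangle$, as required.

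Fix $\ell$. If $w\equiv1\pmod{\ell^e}$, then $w$ is a power of $p^{f_\ell}$ and \eqref{Claim} holds. Assume from now on that $w\not\equiv1\pmod{\ell^e}$. Then $\ell^e\ne2$, and so $v_\ell(q^k-1)=e+v_\ell(k)$ for all $k\ge1$.

Write $M=\ell^vM_0$ with $\ell\nmid M_0$, and correspondingly $a=a_\ell+a_0$. Put $b_0=0$ if $t\mid M\ell$, and $b_0=1/t$ otherwise. Let $M^*=\lcm(M,\ell^e,t)$. Given a character $\chi_1$ modulo $\lcm(M,\ell^e)$ with $\chi_1(p)=1$, Lemma \ref{LemGood} provides a character $\chi=\chi_1\theta$ that is good for $M^*$. We call $\chi$ a \emph{correction} of $\chi_1$. It satisfies $\chi(p)=1$, and $\chi_t(p)=1$ if $b_0\ne0$. Moreover $\chi_\ell/\chi_{1,\ell}$ is a character modulo $\ell$ that is trivial on $p$.

For such a $\chi$, put $\eta=\chi/\chi_\ell$. By \eqref{Euler}, the function $y\mapsto e_\chi(a_0+b_0+y)$ on $\Q_\ell/\Z_\ell$ is a non-zero multiple of the following function $h$. For $y=u/\ell^k$ in lowest terms, $h(y)=0$ unless $\chi_\ell$ is a character modulo $\ell^k$. If it is, then
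\[
h(y)=\begin{cases}1&\text{if }k=0,\\[2pt]
\chi_\ell(u)\,\eta(\ell)^k\,\big(1-\overline\chi(\ell)\big)/\varphi(\ell^k)&\text{if }k\ge1.\end{cases}
\]
Let $b_1\in\ell^{-e}\Z/\Z$. As in the proof of Lemma \ref{LemPoint}, we have $wa+b_0+b_1=c(a+b_0+w^{-1}b_1)$ for some $c$ with $\chi(c)=1$. That lemma therefore gives
\begin{equation}\label{Local}
h(a_\ell+b_1)=h(a_\ell+w^{-1}b_1)\qquad\text{for all }b_1\in\ell^{-e}\Z/\Z.
\end{equation}

\emph{The case $v>e$ does not occur.} Suppose that $v>e$. The $\ell$-component of $\Sigma(A)=\frac{q^N-1}{q-1}a$ has order $\ell^{\max(0,\,v-v_\ell(N))}$. It is fixed by $w$, so $v-v_\ell(N)<e$. Since $N=\lcm(\ell^{v-e},\ord_{M_0}(q))$, it follows that $\ell^{v-e}$ divides $\ord_{M_0}(q)$. As $v-e\geq1$, the $\ell$-part of $f\ell^{v-e}$ then divides $\ord_{M_0}(p)$.

Let $\omega$ be a character of conductor $\ell^v$ and of $\ell$-power order. The order of $\omega(p)$ divides the $\ell$-part of $f\ell^{v-e}$. So there is a character $\eta_1$ modulo $M_0$ with $\eta_1(p)=\omega(p)^{-1}$. Let $\chi$ be a correction of $\eta_1\omega$. As $v\ge2$, the conductor of $\chi_\ell$ is still $\ell^v$.

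Choose $b_1\in\ell^{-e}\Z/\Z$ such that $(1-w^{-1})b_1$ has order $\ell$. The two arguments in \eqref{Local} then have order $\ell^v$. The quotient of their numerators generates the kernel of $(\Z/\ell^v)^\times\to(\Z/\ell^{v-1})^\times$, on which $\chi_\ell$ is non-trivial. This contradicts \eqref{Local}.

\emph{The case $v\le e$.} First let $\chi$ be a correction of the trivial character. We check that $h(y)\ne h(0)$ for $y\ne0$. If $\chi_\ell\ne1$, its conductor is $\ell$, and $h(0)=0\ne h(y)$. If $\chi_\ell=1$, then $\ell\in\Sc$, so $\chi(\ell)\ne-1$. In this case $h(0)=1$, and $h(y)=1$ would mean
\[
\chi(\ell)^{k-1}(\chi(\ell)-1)=\varphi(\ell^k).
\]
For $k=1$ this says $\chi(\ell)=\ell$. For $k\ge2$ it contradicts $|\chi(\ell)-1|<2$. So $h(y)\neq h(0)$, and taking $b_1=-a_\ell$ in \eqref{Local} gives $wa_\ell=a_\ell$.

For an arbitrary correction $\chi$, equation \eqref{Local} now says that $h(y)=h(w^{-1}y)$ on $\ell^{-e}\Z/\Z$. The function $h$ is not identically zero there, so $\chi_\ell(w)=1$. Let $\eta_1$ be any character modulo $M_0$ that is trivial on $p^{f_\ell}$. Choose $\omega$ modulo $\ell^e$ with $\omega(p)=\eta_1(p)^{-1}$, and let $\chi$ be a correction of $\eta_1\omega$. Then
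\[
\eta_1(w)^{-1}=\omega(w)=\chi_\ell(w)=1.
\]
Hence $w\in\langle p^{f_\ell}\rangle$ modulo $M_0$. Both $w$ and $p^{f_\ell}$ are $1$ modulo $\ell^v$, so \eqref{Claim} follows.
\end{proof}

\section{Orbits that twists of bounded degree do not distinguish}\label{SecUnbounded}

In this section, we construct distinct $r$-equivalent orbits for every $r$, and then prove the results stated in the introduction.

\subsection{Three primes in a cycle}
We use the following sieve theorem.

\begin{theorem}[{\cite[Lemma 1]{HB}}]\label{ThmHB}
Let $16\mid v$ and $\gcd(u,v)=\gcd(\frac{u-1}2,v)=1$. There are $\vartheta>\frac14$ and $\varepsilon>0$ with the following property. For large $x$, there are $\gg x/\log^2x$ primes $\ell\le x$, $\ell\equiv u\pmod v$, for which $k=\frac{\ell-1}2$ is either prime or a product $s_1s_2$ of two primes with $k^\vartheta\le s_1\le k^{1/2-\varepsilon}$.
\end{theorem}

The next lemma is the argument of \cite{GM} and \cite{HB}, applied to quadratic residues.

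\begin{lemma}\label{LemHB}
Let $p_1,p_2,p_3$ be distinct primes. Let $u,v$ be as in Theorem \ref{ThmHB}, and suppose that $16p_1p_2p_3$ divides both $v$ and $u+1$. There are infinitely many primes $\ell\equiv u\pmod v$ such that $\ord_\ell(p_j)=\frac{\ell-1}2$ for some $j$. Under GRH, $j$ may be prescribed.
\end{lemma}

\begin{proof}
As $\ell\equiv-1\pmod{8p_j}$, each $p_j$ is a square modulo $\ell$. So its order divides $k=\frac{\ell-1}2$. Consider the primes of Theorem \ref{ThmHB}. If $k$ is prime and $\ell$ is large, every $p_j$ has order $k$.

Suppose that $k=s_1s_2$. A fixed finitely generated subgroup of $\Q^\times$ of rank $m$ has order at most $y$ modulo only $O(y^{1+1/m})$ primes \cite[Lemma 2]{GM}. After discarding $O(x^{1-2\varepsilon}+x^{4(1-\vartheta)/3})=o(x/\log^2x)$ primes, we may thus assume that each $p_j$ has order greater than $s_1$ and that $\langle p_1,p_2,p_3\rangle$ has order greater than $s_2$. Each $p_j$ then has order $s_2$ or $k$, and they do not all have order $s_2$.

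Now assume GRH. An integer other than $0,-1$ that is not a perfect power is a primitive root for infinitely many primes in any reduced residue class on which it is a quadratic non-residue \cite[Section 8]{Lenstra}. This applies to $-p_j$. If $-p_j$ is a primitive root modulo $\ell\equiv3\pmod4$, then $p_j$ has order $\frac{\ell-1}2$.
\end{proof}

\begin{definition}
A \emph{cycle for $(p,v_0)$} is a triple of distinct primes $(\ell_i)_{i\in\Z/3}$ such that:
\begin{enumerate}
\item $\ell_i\equiv-1\pmod{16pv_0}$;
\item the integers $k_i=\frac{\ell_i-1}2$ are pairwise coprime, and $\ord_{\ell_i}(p)=k_i$;
\item $\big(\frac{\ell_i}{\ell_{i+1}}\big)=1$ for each $i$.
\end{enumerate}
\end{definition}

By quadratic reciprocity, a cycle satisfies $\big(\frac{\ell_i}{\ell_{i-1}}\big)=-1$.

\begin{lemma}\label{LemCycle}
Let $p_1,p_2,p_3$ be distinct primes and $v_0\ge1$. For some $j$ there is a cycle for $(p_j,v_0)$. Under GRH there is one for each $j$.
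\end{lemma}

\begin{proof}
For large $m$ there is a tournament on $\{1,\dots,3m\}$ with no transitive subtournament on $m$ vertices. Indeed, a random tournament has one with probability at most $(3m)^m2^{-m(m-1)/2}<1$. Fix such a tournament. Every colouring of its vertices with three colours has a monochromatic directed triangle.

Using Lemma \ref{LemHB}, we choose primes $\ell_1<\dots<\ell_{3m}$ one after another, so that some $p_j$ has order $k_i=\frac{\ell_i-1}{2}$ modulo $\ell_i$. We require that
\[
\ell_i\equiv-1\pmod{16p_1p_2p_3v_0\,k_1\cdots k_{i-1}}.
\]
For each $i'<i$ we also require that $\ell_i\equiv4\pmod{\ell_{i'}}$ if $i\to i'$ is an arc, and that $\ell_i\equiv-1\pmod{\ell_{i'}}$ otherwise. By induction, each earlier prime $\ell_{i'}$ is prime to the displayed modulus, so these congruences are compatible. None of them forces $\ell_i\equiv1$ modulo an odd prime, so Lemma \ref{LemHB} applies.

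The $k_i$ are odd and pairwise coprime. By quadratic reciprocity, $\big(\frac{\ell_i}{\ell_{i'}}\big)=1$ exactly when $i\to i'$. Colour $i$ by an index $j$ with $\ord_{\ell_i}(p_j)=k_i$, and take a monochromatic directed triangle. Under GRH all vertices can be given the same prescribed colour.
\end{proof}

\subsection{Constructing the orbits}

\begin{proposition}\label{PropConstruct}
Let $q=p^f$ and $r\ge1$. There is an integer $v_0=v_0(q,r)$ such that, if a cycle for $(p,v_0)$ exists, then there are two distinct $r$-equivalent orbits of the same size $N>r$.
\end{proposition}

\begin{proof}
Let $L=\prod_{m\le r}(q^m-1)$. The closure of $\langle q\rangle$ in $\prod_{\ell\mid L}\Z_\ell^\times$ is open. To see this, take a positive power of $q$ lying in $\prod_{\ell\mid L}(1+2\ell\Z_\ell)$. The closed subgroup it generates is the product of its pro-$\ell$ parts, and each of these is open in $\Z_\ell^\times$. So we may choose a power $M_0$ of $L$, divisible by $L^2$, such that $\langle q\rangle\subset(\Z/M_0)^\times$ contains every class that is $1$ modulo $M_0/L$. Put
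\[
N_0=\ord_{M_0}(q),\qquad v_0=rfM_0N_0.
\]

Let $(\ell_1,\ell_2,\ell_3)$ be a cycle for $(p,v_0)$. Put $M=M_0\ell_1\ell_2\ell_3$, and let $A$ be the orbit of $a=1/M$. The $k_i$ are prime to $fN_0$ and to each other. Hence $\langle q\rangle\subset(\Z/M)^\times$ is the product of $\langle q\rangle\subset(\Z/M_0)^\times$ with the three groups of squares modulo the $\ell_i$. In particular $N=|A|>r$, and $\langle q\rangle$ contains every class that is $1$ modulo $M/L$. The latter means that $A$ is stable under translation by $L^{-1}\Z/\Z$. The same is then true of $cA$ for every $c\in G$. An orbit $B$ with $|B|\le r$ lies in $L^{-1}\Z/\Z$, so
\begin{equation}\label{Invariant}
g\big((cA)*B\big)=g(cA)^{|B|}.
\end{equation}

Let $V\subset G$ consist of the elements that are $1$ away from the $\ell_i$, and whose components at $\ell_1,\ell_2,\ell_3$ are signs with product $1$. Then $V\cong(\Z/2)^2$. For $1\ne c\in V$ we have $cA\ne A$, because $-1$ is not a square modulo $\ell_i$. We also have $\Sigma(cA)=\Sigma(A)$, because $\ell_i\nmid q-1$. By \eqref{Invariant}, it remains to find $1\ne c\in V$ with $g(cA)=g(A)$.

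We first show that the function
\[
\Phi(c)=\sum_{x\in A}\sum_{i=0}^{f-1}\beta(cp^ix)
\]
on $G$ is invariant under $V$. It is odd, invariant under $p$, and factors through $(\Z/M)^\times$. So its Fourier expansion involves only odd characters $\chi$ modulo $M$ with $\chi(p)=1$. By \eqref{Fourier}, the coefficient of such a $\chi$ is $fNB_{1,\overline\chi}\,e_\chi(a)$. As $\chi$ is trivial on $\langle q\rangle$, it has the form
\[
\chi=\chi_0\prod_{j\in S}\Big(\frac{\cdot}{\ell_j}\Big)
\]
with $\chi_0$ a character modulo $M_0$ and $S\subset\Z/3$.

Suppose that $S$ is neither empty nor all of $\Z/3$. Choose $i\notin S$ with $i+1\in S$. We have
\[
\chi_0(-\ell_i)=1,\qquad\Big(\frac{-\ell_i}{\ell_{i+1}}\Big)=-1,\qquad\Big(\frac{-\ell_i}{\ell_{i-1}}\Big)=1.
\]
Thus $\chi(-\ell_i)=-1$. Since $\chi$ is odd, $\chi(\ell_i)=1$, and $e_\chi(a)=0$ by \eqref{Euler}. The characters with $S=\emptyset$ or $S=\Z/3$ are trivial on $V$. This proves that $\Phi$ is $V$-invariant.

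For $c\in V$, put $\zeta_c=g(cA)/g(A)=[c]g(A)/g(A)$. By \eqref{Stick} and the invariance of $\Phi$, it is a unit at every prime above $p$. It is also a unit at all other primes and has absolute value $1$ in every complex embedding. So it is a root of unity. It is fixed by $[p]$, so the prime-to-$p$ part of its order divides $p-1$. Hence it is fixed by $[c']$ for all $c'\in V$, and the cocycle $c\mapsto\zeta_c$ is a homomorphism. Its image is cyclic and $V$ is not, so its kernel contains some $c\ne1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{ThmUnbounded}]
Call $p$ \emph{bad} if, for some power $q$ of $p$ and some $r$, no two distinct orbits of the same size $N>r$ are $r$-equivalent. Suppose that $p_1,p_2,p_3$ are distinct bad primes, with corresponding pairs $(q_j,r_j)$. Apply Lemma \ref{LemCycle} with $v_0=\prod_jv_0(q_j,r_j)$. It gives a cycle for $(p_j,v_0(q_j,r_j))$ for some $j$, contradicting Proposition \ref{PropConstruct}. So there are at most two bad primes. Under GRH the same argument shows that there are none.

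Suppose that $p$ is not bad, and let $F$, $\alpha$ and $r$ be given. Take distinct $r$-equivalent orbits $A,A'$ for $q=|k_E|$, and irreducible tame representations $\tau,\tau'$ of $W_E$ with these orbits. Their determinants agree on inertia, since $\Sigma(A)=\Sigma(A')$. After an unramified twist of $\tau'$ we may assume that $\det\tau=\det\tau'$. By Proposition \ref{PropReduction}, the non-isomorphic representations $\sigma_\tau$ and $\sigma_{\tau'}$ have the same determinant and the same gamma factors for all twists of rank at most $dr$. The representation $\pi$ with parameter $\sigma_\tau$ therefore has $M_\pi>dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBounded} and Corollary \ref{CorArtin}]
Let $t$ be given by Lemma \ref{LemAux}, and put $r=\ord_t(p)$. If $r\ge N$, then $M_\pi\le dr$ by the local converse theorem. Otherwise, let $\sigma_\tau$ be the parameter of $\pi$. Suppose that $\pi'$ has the same central character as $\pi$ and the same gamma factors up to rank $dr$. By Proposition \ref{PropReduction}, the parameter of $\pi'$ is $\sigma_{\tau'}$, where $\det\tau'=\det\tau$ and $A(\tau')$ is $r$-equivalent to $A(\tau)$. Proposition \ref{PropQ} gives $A(\tau')=A(\tau)$. Hence $\tau'\cong\tau$ and $\pi'\cong\pi$.

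If there are only finitely many exceptional primes, one value of $Y$ serves for all $N$. This proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFinite}]
Let $F$ be a $p$-adic field with residue field $\F_q$. Cuspidal representations of $\GL(n,\F_q)$ correspond bijectively to depth zero supercuspidal representations of $\GL(n,F)$ up to unramified twist, and hence to orbits $A$ of size $n$. The central character corresponds to $\Sigma(A)$. For $m<n$, the gamma factor of a pair of cuspidal representations equals that of the corresponding pair of depth zero representations, up to a non-zero factor depending only on $n$ and the second representation (\cite[Section 3]{NZ}, \cite[Theorem 3.1]{Ye}).

By \eqref{Tame}, for $r<n$, two cuspidal representations thus have the same central character and the same gamma factors up to rank $r$ exactly when their orbits are $r$-equivalent. Part (1) now follows from the first paragraph of the proof of Theorem \ref{ThmUnbounded}. Part (2) follows from Lemma \ref{LemAux} and Proposition \ref{PropQ} if $n>r(Y)$, and from Nien's theorem otherwise.

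For (3), an exceptional prime $\ell$ dividing $q^n-1$ satisfies $(\ell-1)\mid2fn$. By a theorem of Erd\H os and Wagstaff \cite[Theorem 2]{EW}, the integers divisible by $\ell-1$ for some prime $\ell>Y$ have upper density $\varepsilon(Y)$, where $\varepsilon(Y)\to0$ as $Y\to\infty$. By (2), the set of $n$ with $m(n,q)>r(Y)$ has upper density at most $2f\varepsilon(Y)$.
\end{proof}

\end{document}
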